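\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\cu{\bar c_1^{\,2}}
\def\cd{\bar c_2}
\def\eo{e_{\mathrm{orb}}}

\begin{document}

\title[Log Chern slopes of plane curves]{On the log Chern slopes of plane curves with ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the log Chern numbers of a complex plane curve with ordinary singularities satisfy $3\bar c_1^{\,2}\leq 8\bar c_2$, unless the curve is a union of concurrent lines. Apart from near-pencils, for which both numbers vanish, only the dual Hesse arrangement gives equality. For lines this is a theorem of Sommese. For arrangements of smooth curves of arbitrary degrees it answers a question of Urz\'ua. We also show that the slopes of plane curves with ordinary singularities are dense in $[1,8/3]$.
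\end{abstract}

\maketitle

\section{Introduction.}\label{s1}

We determine the largest possible ratio between the log Chern numbers of a plane curve with ordinary singularities. The logarithmic Miyaoka--Yau inequality bounds this ratio by $3$. For line arrangements, Sommese \cite{So} deduced from Hirzebruch's inequality \cite{Hi83} that the maximum is $8/3$, and that it is attained only by the dual Hesse arrangement. Urz\'ua asked in his thesis \cite[Ch.~VII]{U08} whether $8/3$ is still an upper bound for arrangements of smooth plane curves of arbitrary degrees meeting transversally (see also \cite{PS}). We answer this question affirmatively, and we allow singular components too. The answer depends on the ambient surface: Naskr\k{e}cki and Pokora found a configuration of slope $14/5$ on the Schur quartic \cite{NP}.

In Section \ref{s2}, we express the integer $\Phi=8\cd-3\cu$ through the degrees, the genera and the multiplicities of the curve. In Section \ref{s3}, we derive from Langer's orbifold inequality \cite{La} an estimate in which each component has its own weight. Inequalities of Hirzebruch type are known for smooth curves of a fixed degree \cite{PRS}, \cite{Po}, and for arrangements of conics and lines \cite{PS}. Langer's theorem is used for this purpose in \cite{La} and \cite{Po}. With the usual weight $1/2$ on every component, this method gives
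$$\Phi\geq t_2+\tfrac34 t_3-\tfrac12 t_3-3=t_2+\tfrac14t_3-3,$$
where $t_k$ is the number of points of multiplicity $k$. Hence the difficulty lies in curves with almost no double or triple points. A large arrangement of lines without a point of very high multiplicity cannot be of this kind, by Hirzebruch's inequality. That argument is lost when components of higher degree are present.

In Section \ref{s4}, we prove the main result, Theorem \ref{t1}. The new step is to move the weights in opposite directions: lines get weight $\frac12+\kappa$, and all other components get weight $\frac12-\kappa$. For a curve of large degree $n$, the choice $\kappa=\frac{3}{2n}$ recovers the missing constant $3$ and leaves a positive remainder.

In Section \ref{s5}, we show that the slopes are dense in $[1,8/3]$, so that the bound does not improve in large degree. The examples come from elliptic arrangements of Hirzebruch \cite{Hi84} and of Roulleau and Urz\'ua \cite{RU}. Their plane models have singular components. In particular, they do not decide the conjecture of \cite{EFU} that the slopes of complex line arrangements have no accumulation point above $5/2$.

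We work over $\C$. The topological Euler characteristic is denoted by $e$. On a blow-up of $\P^2$, we write $H$ for the pull-back of a line, and $E_p$ for the exceptional curve over $p$.

\section{Ordinary curves, and their log Chern numbers.}\label{s2}

\begin{defi}
A reduced curve on a smooth surface is \underline{ordinary} if, at each of its singular points, the branches are smooth and have distinct tangents.
\end{defi}

Let $C\subset\P^2$ be an ordinary curve of degree $n$. Let $m_p$ be its multiplicity at a singular point $p$, and let $t_k$ be the number of singular points with $m_p=k$. Unless stated otherwise, sums over $p$ run over $\Sing C$.

\begin{defi}
Let $X\to\P^2$ be the blow-up of $\Sing C$, and let $D$ be the reduced total transform of $C$. The \underline{log Chern numbers} of $C$ are
$$\cu=(K_X+D)^2,\qquad \cd=e(X\setminus D)=e(\P^2\setminus C).$$
When $\cd>0$, the \underline{slope} of $C$ is $\cu/\cd$. We put $\Phi=8\cd-3\cu$.
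\end{defi}

The same numbers are obtained if the nodes are not blown up.

Let $C_i$ be the irreducible components of $C$, with degrees $d_i$ and geometric genera $g_i$. We define
$$b_i=3d_i+2g_i-2,\qquad B=\sum_i b_i,\qquad r_i=\sum_p \mult_p C_i .$$
Thus $b_i\geq 3d_i-2$, and $b_i=d_i^2$ when $C_i$ is smooth. Also $\sum_i r_i=\sum_p m_p$.

The strict transforms $\widetilde C_i\subset X$ are smooth and pairwise disjoint, and adjunction gives $\widetilde C_i^{\,2}=b_i-r_i$. Given numbers $\alpha_i$, put
$$a=\sum_i\alpha_id_i,\qquad a_p=\sum_i\alpha_i\mult_pC_i .$$
Computing the square of $\sum_i\alpha_i\widetilde C_i\equiv aH-\sum_p a_pE_p$ in two ways, we get
\begin{equation}\label{q1}
a^2=\sum_i\alpha_i^2(b_i-r_i)+\sum_p a_p^2 .
\end{equation}
When all $\alpha_i$ are equal to $1$, this reads
\begin{equation}\label{q2}
n^2=B+\sum_p m_p(m_p-1).
\end{equation}

\begin{prop}\label{p1}
For an ordinary plane curve,
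$$\cu=9-6n+B+\sum_p(3m_p-4),\qquad \cd=3-3n+B+\sum_p(m_p-1).$$
Consequently,
\begin{equation}\label{q3}
\Phi=5B-6n-3+\sum_p(4-m_p).
\end{equation}
\end{prop}

\begin{proof}
We have $K_X+D\sim(n-3)H-\sum_p(m_p-2)E_p$, so the first formula follows from \eqref{q2}. The second follows from $e(C)=\sum_i(2-2g_i)-\sum_p(m_p-1)$.
\end{proof}

\begin{example}\label{e1}
A \underline{pencil} is a union of $n\geq1$ lines through one point. It has $\Phi<0$. A \underline{near-pencil} is a union of $n\geq3$ lines which is not a pencil, but in which $n-1$ of the lines are concurrent. It has $\cu=\cd=0$. The \underline{dual Hesse arrangement} is
$$(x^3-y^3)(y^3-z^3)(z^3-x^3)=0.$$
It has nine lines, twelve triple points, and no other singularities. Hence $\cu=24$, $\cd=9$, and $\Phi=0$.
\end{example}

\begin{obs}\label{r1}
If $p\neq q$ are points of a reduced plane curve $C$ of degree $n$, then
$$\mult_pC+\mult_qC\leq n+1.$$
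The sum is at most $n$ if the line $pq$ is not a component of $C$. To see this, apply B\'ezout's theorem to that line and the union of the components different from it.
\end{obs}

\section{A weighted inequality.}\label{s3}

We use the following special case of Langer's results \cite[Theorems 0.1 and 8.7]{La}.

\begin{teo}[Langer]\label{tL}
Let $Y$ be a smooth projective surface, and let $\Delta=\sum_j\beta_jD_j$, where the $D_j$ are distinct irreducible curves and $\beta_j\in(0,1]\cap\Q$. Assume that $S=\bigcup_jD_j$ has only ordinary double and triple points. For $x\in\Sing S$, let $\beta_x$ be the sum of the coefficients of the branches at $x$, and assume $\beta_x\leq2$, so that $(Y,\Delta)$ is log canonical. If a positive multiple of $K_Y+\Delta$ is linearly equivalent to an effective divisor, then
$$\tfrac13(K_Y+\Delta)^2\leq e(Y\setminus S)+\sum_j(1-\beta_j)\,e(D_j\setminus\Sing S)+\sum_{x\in\Sing S}\eo(x).$$
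The local orbifold Euler numbers satisfy $\eo(x)\leq(1-\beta_x/2)^2$. At a double point whose branches have coefficients $\beta$ and $\beta'$, one has $\eo(x)=(1-\beta)(1-\beta')$.
\end{teo}

\begin{prop}\label{p2}
Let $C$ be an ordinary plane curve of degree $n\geq8$ such that $m_p\leq n-3$ for all $p$. For any rational numbers $\alpha_i\in[\frac25,\frac35]$,
$$\sum_i\alpha_i(1-\alpha_i)r_i+\frac14\sum_{m_p\leq3}(2-a_p)^2\ \leq\ |\Sing C|+\sum_i\bigl(3\alpha_i(b_i-d_i)-\alpha_i^2b_i\bigr).$$
\end{prop}

\begin{proof}
Let $Y\to\P^2$ be the blow-up of the points with $m_p\geq4$, and let $C_i'$ be the strict transform of $C_i$. We consider
$$\Delta=\sum_i\alpha_iC_i'+\sum_{m_p\geq4}E_p,\qquad K_Y+\Delta\sim_{\Q}(a-3)H-\sum_{m_p\geq4}(a_p-2)E_p .$$
The support of $\Delta$ has only ordinary double and triple points. At each of them the coefficients add up to at most $9/5$.

We first check effectivity. For every rational number $w$,
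\begin{equation}\label{q4}
K_Y+\Delta\sim_{\Q}\sum_i(\alpha_i-w)C_i'+(wn-3)H+\sum_{m_p\geq4}(2-wm_p)E_p .
\end{equation}
If $m_p\leq 2n/3$ for all $p$, we take $w=3/n\leq3/8$, and then every coefficient in \eqref{q4} is nonnegative.

Otherwise there is a point $P$ with $m_P>2n/3>4$. Put $h=n-m_P\geq3$, and take $w=1/h\leq1/3$. The number $c=m_P/h-2$ is positive, and the terms of \eqref{q4} in $H$ and $E_P$ add up to $c(H-E_P)$. The class $H-E_P$ is effective. For $p\neq P$, Remark \ref{r1} gives $m_p\leq h+1$, so $2-wm_p\geq0$. Hence, in both cases, a multiple of $K_Y+\Delta$ is effective.

Now we apply Theorem \ref{tL}. The curves $E_p$ have coefficient $1$, so neither they nor the double points lying on them contribute to its right-hand side. Moreover, $e(C_i\setminus\Sing C)=2-2g_i-r_i$. Put
$$T=\sum_{m_p\leq3}(2-a_p)^2.$$
Using Proposition \ref{p1} and $\sum_i\alpha_ir_i=\sum_pa_p$, we obtain
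\begin{align*}
(K_Y+\Delta)^2&\leq 3\cd-3\sum_i(1-\alpha_i)(2g_i-2+r_i)+\tfrac34T\\
&=9+3\sum_i\alpha_i(b_i-3d_i)+3\sum_p(a_p-1)+\tfrac34T .
\end{align*}
On the other hand, by \eqref{q1},
\begin{align*}
(K_Y+\Delta)^2&=(a-3)^2-\sum_p(a_p-2)^2+T\\
&=9-6\sum_i\alpha_id_i+\sum_i\alpha_i^2(b_i-r_i)+4\sum_p(a_p-1)+T .
\end{align*}
The claim follows by comparing the two expressions and substituting $\sum_p(a_p-1)=\sum_i\alpha_ir_i-|\Sing C|$.
\end{proof}

\section{The bound $8/3$.}\label{s4}

\begin{teo}\label{t1}
Let $C\subset\P^2$ be an ordinary curve which is not a pencil. Then
$$3\cu\leq8\cd .$$
Equality holds if and only if $C$ is a near-pencil or is projectively equivalent to the dual Hesse arrangement.
\end{teo}

\begin{proof}
Sommese's theorem \cite{So} (see also \cite{EFU}) states that a complex line arrangement which is neither a pencil nor a near-pencil satisfies $3\cu\leq8\cd$, with equality exactly for the dual Hesse arrangement. Near-pencils were treated in Example \ref{e1}. So we assume that $C$ has a component of degree at least $2$, and we prove that $\Phi>0$. There are three cases.

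\vspace{0.2cm}
\underline{\textbf{Case 1: $n\geq9$, and $m_p\leq n-3$ for all $p$.}}

Let $\kappa$ be a rational number with $0<\kappa\leq\frac1{10}$. We take $\alpha_i=\frac12+\varepsilon_i\kappa$, where $\varepsilon_i=1$ if $C_i$ is a line, and $\varepsilon_i=-1$ otherwise. Then $4\alpha_i(1-\alpha_i)=1-4\kappa^2$ for all $i$, and
$$4\bigl(3\alpha_i(b_i-d_i)-\alpha_i^2b_i\bigr)=5b_i-6d_i+4\kappa\,\varepsilon_i(2b_i-3d_i)-4\kappa^2b_i .$$
For a line, $2b_i-3d_i=-1$. For $d_i\geq2$, we have $2b_i-3d_i\geq3d_i-4\geq d_i$. Therefore
$$\varepsilon_i(2b_i-3d_i)\leq-d_i\quad\text{for every } i.$$
We multiply the inequality of Proposition \ref{p2} by $4$ and use \eqref{q3}. The result is
\begin{equation}\label{q5}
\Phi+3\geq4\kappa n+4\kappa^2B-4\kappa^2\sum_pm_p+\sum_{m_p\leq3}(2-a_p)^2 .
\end{equation}
By \eqref{q2},
$$3\sum_pm_p=n^2-B+\sum_pm_p(4-m_p)\leq n^2-B+4t_2+3t_3 .$$
Since $\kappa\leq\frac1{10}$, at a triple point we have $2-a_p\geq\frac12-3\kappa\geq2\kappa$. At a double point we have $2-a_p\geq1-2\kappa\geq8\kappa$. Hence
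$$\sum_{m_p\leq3}(2-a_p)^2\geq64\kappa^2t_2+4\kappa^2t_3\geq\tfrac43\kappa^2(4t_2+3t_3).$$
When we insert these two estimates in \eqref{q5}, the terms in $t_2$ and $t_3$ cancel, and we are left with
\begin{equation}\label{q6}
3\Phi\geq16\kappa^2B-(3-2\kappa n)^2 .
\end{equation}
If $n\geq15$, we choose $\kappa=\frac3{2n}$, and \eqref{q6} gives $\Phi\geq12B/n^2>0$. If $9\leq n\leq14$, we choose $\kappa=\frac1{10}$. Lines have $b_i=d_i$, and the other components have $b_i\geq d_i+2$, so $B\geq n+2\geq11$. Then \eqref{q6} gives
$$75\Phi\geq4B-(15-n)^2\geq44-36>0 .$$

\vspace{0.2cm}
\underline{\textbf{Case 2: some singular point $P$ has $m_P\geq n-2$.}}

We set aside the lines through $P$, and view the rest of the curve through the projection from $P$, as is done for line arrangements in \cite[\S2]{U10}. Put $h=n-m_P$. Since $C$ is not a pencil, $h$ is $1$ or $2$. Let $k$ be the number of components of $C$ which are lines through $P$. Let $C'$ be the union of the other components, with corresponding numbers $n'$ and $B'$.

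The curve $C'$ has multiplicity $n'-h$ at $P$. Each of its components has multiplicity at $P$ smaller than its degree, so $C'$ has at most $h$ components. By Remark \ref{r1}, its other points have multiplicity at most $h$. Each of the $k$ lines is transversal to all branches of $C'$, so it meets exactly $h$ branches of $C'$ away from $P$. Formula \eqref{q3} becomes
\begin{equation}\label{q7}
\Phi=5B'-7n'+1+h-2k+\sum_{p\neq P}(4-m_p).
\end{equation}

Suppose $h=1$. Then $C'$ is irreducible of degree $n'\geq2$, and the singular points of $C$ other than $P$ are $k$ nodes. Thus $\Phi=5B'-7n'+2\geq8n'-8>0$.

Suppose $h=2$, and let $\delta$ be the number of nodes of $C'$ other than $P$. Say $j$ of the $k$ lines pass through such a node, so that $j\leq\delta$. Away from $P$, the curve $C$ has $j$ triple points and $2(k-j)+(\delta-j)$ nodes. Hence
$$-2k+\sum_{p\neq P}(4-m_p)=2(k-j)+2(\delta-j)-j\geq-\delta .$$
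Equation \eqref{q2} for $C'$ gives
$$2\delta=n'^2-B'-(n'-2)(n'-3)=5n'-6-B'.$$
So \eqref{q7} yields $2\Phi\geq11B'-19n'+12$. If $n'=2$, then $C'$ is a smooth conic, $B'=4$, and $2\Phi\geq18$. If $n'\geq3$, we use $B'\geq3n'-4$ to get $2\Phi\geq14n'-32>0$.

\vspace{0.2cm}
\underline{\textbf{Case 3: $n\leq8$, and $m_p\leq n-3$ for all $p$.}}

Here all multiplicities are at most $5$. We have $t_5=0$ if $n\leq7$, and $t_5\leq1$ if $n=8$ by Remark \ref{r1}. We write \eqref{q3} as
$$\Phi=\sum_i(5b_i-6d_i)-3+2t_2+t_3-t_5 .$$
A line contributes $-1$ to the sum, a conic contributes $8$, and a component of degree at least $3$ contributes at least $17$. If the components which are not lines have total degree at least $3$, then $\Phi\geq16-5-3-1>0$. So we may assume that $C$ consists of a conic and $n-2$ lines. In that case
$$\Phi=7-n+2t_2+t_3-t_5 ,$$
which is positive for $n\leq6$.

For $n=7$, equation \eqref{q2} reads $2t_2+6t_3+12t_4=40$. Thus $t_2+t_3>0$, and $\Phi>0$.

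For $n=8$, equation \eqref{q2} reads $t_2+3t_3+6t_4+10t_5=27$. If $t_5=1$, then $t_2\equiv2\pmod3$, and so $\Phi\geq2$. Finally, assume that $t_5=0$ and $\Phi\leq0$. Then $t_2=0$ and $t_3\leq1$. Along any line of $C$ the numbers $m_p-1$ add up to $7$. But these numbers all equal $3$, except for at most one which equals $2$. This is impossible modulo $3$.
\end{proof}

Since $\Phi$ is an integer, we obtain the following explicit form for smooth components.

\begin{cor}
Consider an arrangement of smooth plane curves of degrees $d_i$, any two of which meet transversally. If some $d_i$ is at least $2$, then
$$2t_2+t_3+\sum_id_i(5d_i-6)\geq4+\sum_{k\geq5}(k-4)t_k .$$
\end{cor}

\begin{obs}
For arbitrary singularities, it is natural to replace $\cu$ by the volume of $K_X+D$ on a log resolution. The bound $8/3$ then fails. The four conics $x^2\pm y^2\pm z^2=0$ (cf. \cite{Na}) meet only at twelve tacnodes, and their complement has Euler characteristic $7$. After two blow-ups at each tacnode, $(K_X+D)^2=13$. Subtracting one half of each of the twelve exceptional $(-2)$-curves gives the nef part $3H+\frac14\widetilde C$ of $K_X+D$, where $\widetilde C$ is the strict transform of the four conics. Its square is $19$, and $19/7>8/3$.
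\end{obs}

\section{Density of the slopes.}\label{s5}

We need M.~Noether's classical reduction to ordinary singularities, with some control on the number of new singular points.

\begin{lema}\label{l1}
Let $C$ be a reduced plane curve, and let $Z\to\P^2$ be a composition of $\rho$ blow-ups of points. Assume that the strict transform $\Gamma\subset Z$ of $C$ is ordinary. Then there is a Cremona transformation, contracting no component of $C$, which takes $C$ to an ordinary curve of degree at most $2^\rho\deg C$. The singular points of this curve are those of $\Gamma$, with the same multiplicities, together with at most $3\rho$ others.
\end{lema}

\begin{proof}
We use induction on $\rho$, the case $\rho=0$ being trivial. Let $p$ be the first center, and let $q,q'$ be general points of $\P^2$. On the blow-up of $p,q,q'$, the sides of the triangle $pqq'$ become three disjoint $(-1)$-curves. They avoid the points over which the remaining $\rho-1$ blow-ups take place. By Bertini's theorem, they meet the strict transform of $C$ transversally at smooth points.

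Contracting these three curves, we obtain a plane curve of degree at most $2\deg C$. Its branches at each of the three new points are smooth and have distinct tangents. After the remaining $\rho-1$ blow-ups, this curve has the singularities of $\Gamma$ and at most three further ordinary points. The induction hypothesis applies to it.
\end{proof}

\begin{teo}\label{t2}
Let $\mathcal S$ be the set of slopes of ordinary plane curves which are not pencils and have $\cd>0$. Then $\overline{\mathcal S}\cap[1,\infty)=[1,8/3]$.
\end{teo}

\begin{proof}
By Theorem \ref{t1}, we only have to show that $[1,8/3]\subset\overline{\mathcal S}$.

We begin with a variant of the arrangements in \cite{Hi84} and \cite{RU}. Let $\omega$ be a primitive cube root of unity, let $E=\C/\Z[\omega]$, and let $A=E\times E$. Multiplication by $\omega$ on $A$ has nine fixed points, all of them $3$-torsion points. Let $Z$ be the minimal resolution of $A/\langle\omega\rangle$.

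The surface $Z$ is rational. Indeed, write the two factors of $A$ as $v_j^2=u_j^3+1$, with the group acting on $u_1$ and $u_2$ by the same cube root of unity. The invariant field is generated by $v_1$, $v_2$ and $z=u_1/u_2$, subject to
$$v_1^2-1=z^3(v_2^2-1).$$
This is a smooth conic over $\C(z)$ with the rational point $(1,1)$.

Consider the four homomorphisms $A\to E$ given by
$$\ell_1=x,\qquad\ell_2=y,\qquad\ell_3=x+y,\qquad\ell_4=x-\omega y .$$
Any two of them have determinant a unit of $\Z[\omega]$, and so they define an isomorphism $A\to E\times E$. For $N\geq2$ prime to $3$, take the $4(N^2-1)$ elliptic curves $\ell_j^{-1}(c)$ with $c\in E[N]\setminus\{0\}$. Their union is ordinary, and its singular points are the points of $A[N]\setminus\{0\}$. The $4(N^2-1)$ points lying in the kernel of some $\ell_j$ are triple, and the others are quadruple.

These curves avoid the fixed points, and each of them is disjoint from its images under $\omega$ and $\omega^2$. Hence their image $\Gamma_N\subset Z$ is an ordinary curve with $\frac43(N^2-1)$ smooth components of genus one. Its only singularities are
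$$t_3=\tfrac43(N^2-1),\qquad t_4=\tfrac13(N^2-1)(N^2-3).$$

Fix a smooth surface $Z'$ with birational morphisms to $Z$ and to $\P^2$, the latter composed of $\rho$ blow-ups. The strict transform of $\Gamma_N$ on $Z'$ is ordinary, and it keeps all but a bounded number of the singular points of $\Gamma_N$. Its components are not contracted in $\P^2$, because they have genus one. Their images have bounded degree, because they lie in fibers of the four fixed maps $Z'\to E/\langle\omega\rangle=\P^1$ induced by the $\ell_j$.

Lemma \ref{l1} now produces an ordinary plane curve $C_N$ of degree $n=O(N^2)$. Its components have geometric genus one, so $B=3n$. Its singularities are $\frac13N^4+O(N^2)$ quadruple points, $O(N^2)$ triple points, and at most $3\rho$ further points, each of multiplicity at most $n$. By Proposition \ref{p1},
$$\cu(C_N)=\tfrac83N^4+O(N^2),\qquad\cd(C_N)=N^4+O(N^2).$$

Finally, we add to $C_N$ a general smooth curve of degree $s$. This creates $sn$ nodes, and the slope becomes
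$$\sigma_N(s)=\frac{\cu(C_N)+s^2+2s(n-3)}{\cd(C_N)+s^2+s(n-3)} .$$
We have $\sigma_N(0)\to8/3$ as $N\to\infty$, and $\sigma_N(s)\to1$ as $s\to\infty$ for fixed $N$. For large $N$, the numbers $\sigma_N(s)$ lie in $[0,8/3]$. When $s$ increases by $1$, the numerator and the denominator change by $O(s+N^2)$. Therefore
$$|\sigma_N(s+1)-\sigma_N(s)|=O\Bigl(\frac{s+N^2}{s^2+N^4}\Bigr)=O(N^{-2}),$$
uniformly in $s$. So every point of $[1,8/3]$ is a limit of slopes $\sigma_N(s)$.
\end{proof}

Our construction does not keep the components smooth, and we do not know the answer to the following.

\begin{question}
Which numbers in $(5/2,8/3]$ are accumulation points of the slopes of ordinary plane curves with smooth components?
\end{question}

\end{document}
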